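# Hard cores with an easy product

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is projective if its only idempotent polymorphisms are the projections. Larose asked in 2002 whether this remains true when the polymorphism may depend on a parameter ranging over a connected graph. Okrasa and Rzążewski conjectured that it does for cores and incomparable parameters. We show that the answer is negative in every interval of the homomorphism order with a non-bipartite top. We construct two projective cores whose product is a core, each having a non-trivial idempotent polymorphism parametrised by the other. Under the Strong Exponential Time Hypothesis, colouring graphs of treewidth $t$ by either factor takes time essentially $m^t$ or more, where $m$ is the order of the smaller factor. Colouring them by the product takes time only $(\log m)^{O(t)}$, up to polynomial factors.

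**Key Words:** graph homomorphism; homomorphism order; core; direct product; projective graph; treewidth

## 1 Introduction

All graphs are finite and simple, and $|G|$ is the number of vertices of $G$. We write $G\to H$ if there is a homomorphism from $G$ to $H$, and $G<H$ if moreover $H\not\to G$. A *core* is a graph all of whose endomorphisms are automorphisms. In the homomorphism order, the disjoint union $G+H$ is the join and the direct product $G\times H$ is the meet.

Every interval of this order with a non-bipartite top contains a copy of the whole order [1, Chapter 4], [2]. The proofs of this fractal property use products, and gadgets that admit no unexpected homomorphisms. We study whether the absence of unexpected homomorphisms survives taking a product.

A homomorphism $f:H^k\to H$ is *idempotent* if $f(x,\dots,x)=x$ for all $x$. The graph $H$ is *projective* if every idempotent homomorphism $H^k\to H$ is a projection [4]. Now let $W$ be a connected graph with an edge, and consider homomorphisms

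$$f:H^k\times W\to H\qquad\text{with}\qquad f(x,\dots,x,w)=x\ \text{ for all } x,w .$$

The graph $H$ is *strongly projective* if all of these are projections, for every $k\ge2$ and every $W$ [5, 6]. It is *truly projective* if this holds whenever $W$ is a core incomparable with $H$ [8].

Almost all graphs are projective cores [3, 7]. For such a target the obvious dynamic programming is optimal.

**Theorem 1.1** ([8])**.** *Let $H$ be a projective core with at least three vertices, and let $\varepsilon>0$. Under the Strong Exponential Time Hypothesis (SETH), no algorithm decides $G\to H$ for graphs $G$ of treewidth $t$ in time $(|H|-\varepsilon)^t|G|^{O(1)}$.*

We prove the following two results.

**Theorem 1.2.** *Projective cores need not be truly projective, and hence need not be strongly projective.*

*Explicitly: Let $G_1<G_2$ with $G_2$ non-bipartite. There are pairs of connected graphs $H_1,H_2$, both arbitrarily large, such that:*

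1. *$H_1$ and $H_2$ are incomparable projective cores, and $H_1\times H_2$ is a core;*
2. *$G_1<G_1+X<G_2$ for each $X\in\{H_1,H_2,H_1\times H_2\}$;*
3. *there is a homomorphism $f:H_1^2\times H_2\to H_1$ with $f(x,x,w)=x$ that is not a projection, and likewise with $H_1$ and $H_2$ exchanged.*

**Theorem 1.3.** *A core that is a product of two projective cores can be far easier than both factors.*

*Explicitly: There is a constant $c=c(G_1,G_2)$ such that the pairs in Theorem 1.2 can be chosen with the following property. Let $m=\min(|H_1|,|H_2|)$. Given a graph $G$ with a tree decomposition of width $t$, one can decide $G\to H_1\times H_2$ in time $(\log_2 m)^{ct}|G|^{O(1)}$.*

Larose introduced strong projectivity in connection with the theorem of Greenwell and Lovász on colourings of products [10]. He verified it for all then known families of projective graphs, including complete graphs, odd cycles and Kneser graphs, and asked whether the two notions coincide [5, 6].

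Okrasa and Rzążewski conjectured that every projective core is truly projective [8, Conjecture 2]. Assuming this, and that indecomposable connected cores are projective, they showed that the optimal base of the exponent for a connected core is the order of its largest prime factor. Theorem 1.2 answers Larose's question and disproves that conjecture. Projective graphs are indecomposable, so Theorem 1.3 shows that the formula for the base fails even when all prime factors are projective.

Two ingredients are borrowed. The first is the product argument of Nešetřil and Perles, as presented in [1, Lemma 4.4.1]. The second is the random blow-up familiar from proofs of the Sparse Incomparability Lemma [9, 3]. The telescoping in Lemma 3.2 is the usual one from counting lemmas.

Section 2 builds two sparse base graphs, and Section 3 builds $H_1$ and $H_2$ over them. Section 4 gives the polymorphism and the algorithm. Section 5 proves that there are no other unexpected homomorphisms of the relevant kinds.

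## 2 Construction of the base graphs

We write $x\sim y$ for adjacency. An *arc* is an ordered pair of adjacent vertices. We often use that a product of connected graphs with edges is connected if at most one factor is bipartite [12].

### 2.1 Two incomparable templates

Fix $G_1<G_2$ as in Theorem 1.2 and put $A=G_1+K_2$. Then $G_2\not\to A$. So some component $K$ of $G_2$ satisfies $K\not\to A$, and $K$ is non-bipartite.

**Lemma 2.1.** *There are incomparable connected non-bipartite graphs $T_1,T_2<K$ with $T_1\times T_2\not\to A$.*

*Proof.* Suppose $K\not\to A'$, and let $Z$ have odd girth greater than $l$ and chromatic number greater than $|A'|^{|K|}$ [11]. Then $K\times Z\not\to A'$. Otherwise two adjacent vertices of $Z$ would induce the same map $V(K)\to V(A')$, and this map would be a homomorphism. Hence some component of $K\times Z$ maps to $K$, does not map to $A'$, and has odd girth greater than $l$.

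Let $T_1$ be such a component for $A'=A$ and $l=|K|$. It is non-bipartite, and $K\not\to T_1$.

The exponential graph $A^{T_1}$ satisfies $X\to A^{T_1}$ if and only if $X\times T_1\to A$ [3]. It has no loop because $T_1\not\to A$. Also $K\not\to A^{T_1}$, because $T_1\to K\times T_1$. Let $T_2$ be the component obtained for $A'=A^{T_1}+T_1$ and $l=|T_1|$. Then $T_1\times T_2\not\to A$ and $T_2\not\to T_1$. The odd girth shows that neither $T_1$ nor $K$ maps to $T_2$. □

### 2.2 Random blow-ups

Put $g=\max(|T_1|,|T_2|)\ge5$. Each product $T_k\times T_l$ contains an odd cycle of length at most $g$. For a large integer $n$ put

$$D=n^{1/(3g)},\qquad p=D/n,\qquad r=\lfloor\sqrt D\rfloor,\qquad \delta=D^{-1/4}.$$

Asymptotic notation refers to $n\to\infty$ with $T_1,T_2,A$ fixed.

For $k=1,2$, independently, form a random graph $R_k$. Replace each vertex of $T_k$ by a class of $n$ vertices, and join two vertices in adjacent classes independently with probability $p$. Obtain $B_k$ by deleting all vertices that lie on cycles of length at most $g$. Put

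$$Y=B_1+B_2+T_1+T_2+A .$$

Everything below is done for both values of $k$. We drop the index $k$ and mark objects with the other index by a star. Thus $T=T_k$, $B=B_k$ and $T^*=T_{3-k}$. The class of $B$ over $a\in V(T)$ is $V_a$.

**Lemma 2.2.** *The graph $B$ has girth greater than $g$. With probability $1-o(1)$, the following hold for every arc $(a,a')$ of $T$.*

*(B1) $|V_a|=(1-o(1))n$, and every vertex of $V_a$ has $(1+o(1))D$ neighbours in $V_{a'}$.*

*(B2) Any $Z\subseteq V_a$ and $Z'\subseteq V_{a'}$ are joined by at most $p|Z||Z'|+\delta D\max(|Z|,|Z'|)$ edges.*

*(B3) Let $x:V_a\to V(Y)$ and $x':V_{a'}\to V(Y)$ be any maps. Suppose that $q$ pairs $(b,b')\in V_a\times V_{a'}$ satisfy*
$$x(b)\ne b,\qquad x'(b')\ne b',\qquad x(b)\not\sim x'(b').$$
*Then at least $pq/16-2\delta nD$ of these pairs are edges of $B$.*

*Proof.* (B1) The expected number of deleted vertices is $O(D^g)=o(n)$. The degrees in $R$ are concentrated by Chernoff's inequality. If a vertex of $B$ had two deleted neighbours, then $R$ would have a subgraph with $v\le 2g+1$ vertices and $v+1$ edges. The expected number of such subgraphs is $O(D^{2g+2}/n)=o(1)$.

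(B2) Fix subsets of two classes of $R$, the larger of size $s\ge1$. The expected number of edges between them is at most $Ds$, so the bound fails with probability at most $\exp(-\delta^2Ds/3)$. There are at most $(n+1)^{2s}$ choices of the sets, and $\delta^2D=\sqrt D\gg\log n$. A union bound applies.

(B3) The graph $Y$ is an induced subgraph of $Y^+=R_1+R_2+T_1+T_2+A$. Fix $S\subseteq V(R)$. Fix also partial maps $x,x'$ from the two classes of $R$ to $V(Y^+)\setminus S$, with domains inside $S$. Let $Q$ be the set of pairs whose images are defined and non-adjacent.

The set $Q$ does not depend on the edges inside $S$. So, except with probability $\exp(-\delta^2nD/2)$, it contains at least $p|Q|-\delta nD$ edges. There are $\exp(O(n\log n))$ choices of $S,x,x'$, so we may assume this for all of them.

Now take $x,x'$ as in (B3). Discard the at most $2n$ pairs with $x(b)=b'$ or $x'(b')=b$. For a uniformly random $S$, each remaining pair has $b,b'\in S$ and $x(b),x'(b')\notin S$ with probability at least $1/16$. Restrict both maps to the vertices of $S$ whose images lie outside $S$. For some $S$ the resulting set $Q$ consists of at least $(q-2n)/16$ of our pairs, and (B3) follows. □

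Fix $B_1$ and $B_2$ with these properties. Since the girth exceeds four, two distinct vertices of $B$ have at most one common neighbour.

**Lemma 2.3.** *Let $\Theta$ be a connected graph with an edge, and let $Z_\theta\subseteq V(B)$ for $\theta\in V(\Theta)$. Suppose that whenever $\theta\sim\theta'$, each vertex of $Z_\theta$ has at most $r+1$ neighbours outside $Z_{\theta'}$. If some $Z_\theta$ is non-empty, then every $Z_\theta$ misses only $o(n)$ vertices of $B$, uniformly in $\theta$.*

*Proof.* Let $(a,\theta)\sim(a',\theta')$ in $T\times\Theta$, and put $Z=Z_\theta\cap V_a$ and $Z'=Z_{\theta'}\cap V_{a'}$. Every vertex of either set has $(1-o(1))D$ neighbours in the other. Suppose one of the sets is non-empty, and let their sizes be $s\ge s'$. By (B2),
$$(1-o(1))Ds\le pss'+\delta Ds,$$
so $s'\ge(1-o(1))n$. The lemma follows because $T\times\Theta$ is connected. □

Apply this with $\Theta=K_2$ to the sets reached from a given vertex by even and by odd walks. Every vertex reaches almost all vertices by even walks, so any two vertices are joined by an even walk. Thus $B$ is connected and non-bipartite.

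## 3 Construction of the cores

For $b\in V(B)$ define the *fibre*

$$F_b=\{(b,x,s):\ x\in V(B)\setminus\{b\},\ s\in V(T^*)\}.$$

We call $x$ the *letter* and $s$ the *tag*. Note that tags come from the other template. All fibres have the same size $M=\Theta(n)$.

For an arc $(b,b')$, call the pair $(b,x,s),(b',x',s')$ *forced* if one of the following holds:

- (i) $x\sim x'$ and $s\sim s'$;
- (ii) $x\sim b'$ or $x'\sim b$.

Let $C_1,\dots,C_r$ be independent random graphs on $\bigcup_bF_b$. In each of them, two vertices in adjacent fibres are joined independently with probability $1/2$. Let $L_i$ be $C_i$ together with all forced pairs.

The graph $H$ has vertex set $\bigcup_b F_b^{\,r}$. Two vertices $v=(v_1,\dots,v_r)$ and $v'$ are adjacent if $v_i\sim v_i'$ in $L_i$ for every $i$. Put $u(v)=b$ for $v\in F_b^{\,r}$. Then $u:H\to B$ is a homomorphism. This defines $H_1$ and $H_2$.

For an arc $(b,b')$ and an index $j$, a *$j$-test* is a set

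$$Q=\{(y,y')\in F_b\times F_{b'}:\ \varphi(y)\text{ is defined and }\varphi(y)\not\sim\psi(y')\}.$$

Here $\varphi$ is a partial map on $F_b$, $\psi$ is a map on $F_{b'}$, and one of two cases applies.

- Both maps take values in $Y$.
- They take values in $F_b$ and $F_{b'}$ respectively, and adjacency is that of some $L_i$. If $i=j$, the domain of $\varphi$ must be disjoint from its image.

The whole of $F_b\times F_{b'}$ is a $j$-test, given by two equal constant maps to $Y$. Put $\eta=n^{-1/3}$, so that $r\eta=o(1)$.

**Lemma 3.1.** *With probability $1-o(1)$, the following hold for every $j$.*

*(L1) Any two vertices of $L_j$ in fibres adjacent to $F_{b'}$ have a common neighbour in $F_{b'}$.*

*(L2) Let $y\ne\tilde y$ lie in $F_b$, and let $b'$ be a neighbour of $b$ that is not adjacent to the letter of $\tilde y$. Then at least $M/5$ vertices of $F_{b'}$ are adjacent in $L_j$ to $y$ but not to $\tilde y$.*

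*(L3) Every $j$-test $Q$ satisfies $\bigl|\,2|Q\cap C_j|-|Q|\,\bigr|\le\eta M^2$.*

*(L4) Let $\sigma(b),\sigma'(b)\in F_b$ for all $b$. If the pair $\sigma(b),\sigma'(b')$ is unforced for $q$ arcs $(b,b')$, then it is a non-edge of $L_j$ for at least $q/2-\delta nD$ arcs.*

*Proof.* In each case we use Hoeffding's inequality and a union bound.

In (L1), each vertex of $F_{b'}$ is a common neighbour with probability at least $1/4$, independently. In (L2), only $O(D)=o(M)$ vertices of $F_{b'}$ form a forced pair with $\tilde y$, and each of the others qualifies with probability at least $1/4$, independently. The failure probabilities are $\exp(-\Omega(n))$, and there are polynomially many cases.

In (L3), fix $\varphi$ and $\psi$. By the definition of a test, $Q$ is independent of the edges of $C_j$ between the domain of $\varphi$ and $F_{b'}$. So the failure probability is $\exp(-\Omega(\eta^2M^2))=\exp(-\Omega(n^{4/3}))$. There are $\exp(O(n\log n))$ cases.

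In (L4) there are $O(nD)$ arcs, and each random pair is used by at most two of them. The failure probability is $\exp(-\Omega(\delta^2nD))=\exp(-\Omega(n\sqrt D))$. Again there are $\exp(O(n\log n))$ cases. □

Fix such graphs $L_1,\dots,L_r$. By (L1), every walk of length two in $B$ lifts to $H$ with any prescribed ends. Hence any two vertices of $H$ are joined by an even walk, and $H$ is connected and non-bipartite.

For an arc $(b,b')$ and $(v,v')\in F_b^{\,r}\times F_{b'}^{\,r}$, put $c_j=2$ if $v_jv_j'\in C_j$, and $c_j=0$ otherwise. The weight $w=c_1\cdots c_r$ is supported on edges of $H$. In the next lemma $v$ and $v'$ are uniform and independent. By (L3), $\mathbb E\,w\le(1+\eta)^r=1+o(1)$.

**Lemma 3.2.** *Let $(b,b')$ be an arc, and let $\varphi$ and $\psi$ be maps on $F_b^{\,r}$ and $F_{b'}^{\,r}$. The following bounds hold uniformly.*

*(a) If both maps take values in $Y$, then*
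$$\Pr[\varphi(v)\not\sim\psi(v')]\le\mathbb E\bigl[w\cdot\mathbf 1_{\varphi(v)\not\sim\psi(v')}\bigr]+o(1).$$

*(b) Suppose they take values in $F_b$ and $F_{b'}$, and that $v\sim v'$ implies $\varphi(v)\sim\psi(v')$ in $L_i$. Then*
$$\Pr[\varphi(v)\ne v_i\text{ and }\varphi(v)\not\sim\psi(v')]=o(1).$$

*Proof.* Let $\mathcal Q$ be a set of pairs $(v,v')$. Suppose that, for every $j$, fixing all coordinates of $v$ and $v'$ except the $j$-th always leaves a $j$-test. Put $d_j=\mathbb E[\mathbf 1_{\mathcal Q}\,c_1\cdots c_j]$. Conditioning on the other coordinates and using (L3), we get
$$|d_j-d_{j-1}|\le\eta\,\mathbb E[c_1\cdots c_{j-1}]\le\eta(1+\eta)^r .$$
Summing over $j$ gives
$$\Pr[\mathcal Q]\le\mathbb E[w\,\mathbf 1_{\mathcal Q}]+o(1).\tag{1}$$

Part (a) is a special case of (1).

For (b), choose $S\subseteq F_b$ uniformly at random. Among the pairs to be counted, keep those with $v_i\in S$ and $\varphi(v)\notin S$. For some $S$, the set $\mathcal Q$ of kept pairs contains at least a quarter of them. Its slices are tests, since in the $i$-th coordinate the domain lies in $S$ and the image does not. The set $\mathcal Q$ contains no edge of $H$, so (1) gives $\Pr[\mathcal Q]=o(1)$. □

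## 4 The polymorphism and the algorithm

The forced pairs allow a vertex to be carried to any other fibre. It records the fibre it came from as its letter, and receives a new tag. For $b\in V(B)$, $s\in V(T^*)$ and $y\in F_x$, put

$$\tau(b,s,y)=\begin{cases}y&\text{if }x=b,\\ (b,x,s)&\text{if }x\ne b.\end{cases}$$

In both cases $\tau(b,s,y)\in F_b$.

**Lemma 4.1.** *For every $i$, the map $\tau$ is a homomorphism $B\times T^*\times L_i\to L_i$.*

*Proof.* Let $b\sim b'$, $s\sim s'$ and $y\sim y'$, with $y\in F_x$ and $y'\in F_{x'}$. Then $x\sim x'$.

- If $x=b$ and $x'=b'$, the images are $y$ and $y'$.
- If $x\ne b$ and $x'\ne b'$, the images form a forced pair by (i).
- If $x=b$ and $x'\ne b'$, the second image has letter $x'\sim b$, so the pair is forced by (ii).

The remaining case is symmetric. □

Applying $\tau$ in every coordinate gives a homomorphism $\tau:B\times T^*\times H\to H$.

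*Proof of Theorem 1.2(3).* Let $\kappa$ be the composite $H^*\to B^*\to T^*$, and put
$$f(v,v',z)=\tau(u(v),\kappa(z),v').$$
This is a homomorphism $H^2\times H^*\to H$, and $f(v,v,z)=v$. It is not the first projection, since it depends on $v$ only through $u(v)$. It is not the second, since $u(f(v,v',z))=u(v)$. □

*Proof of Theorem 1.3.* Standard dynamic programming finds a homomorphism that respects given lists of size at most $q$, if one exists, in time $q^{t+1}|G|^{O(1)}$.

First look for homomorphisms $\beta_k:G\to B_k$ for $k=1,2$. If one of them does not exist, reject. Otherwise, for each $k$ and each $i\le r$, look for a homomorphism from $G$ to the corresponding $L_i$ that sends every $z$ into $F_{\beta_k(z)}$. Accept if all $2r$ searches succeed.

If they succeed, they combine into a homomorphism $G\to H_1\times H_2$. Conversely, suppose that $G\to H_1\times H_2$. Then $\beta_1$ and $\beta_2$ are found. Take any homomorphism $h:G\to H$, and let $\omega$ be $\beta^*$ followed by $B^*\to T^*$. By Lemma 4.1,
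$$z\mapsto\tau(\beta(z),\omega(z),h(z))$$
is a homomorphism to $H$ lying over $\beta$. Its coordinates show that all the searches succeed, whichever $\beta_1$ and $\beta_2$ were found.

Every list has size at most $g^2n\le g^2(2r)^{6g}$. Also $\log_2|H|\ge r\log_2M$. So for large $n$ the list sizes are at most $(\log_2m)^{6g}$, and we may take $c=6g$. □

## 5 Rigidity of the factors and of the product

We show that every homomorphism from $H\times H$ or $H\times H^*$ to $H$ is a projection. Any other homomorphism will be averaged until it yields an impossible homomorphism from a product of templates. Formally, we suppose that a counterexample exists for infinitely many $n$, and read $o(1)$ along that sequence.

### 5.1 Averaging

An *approximate homomorphism* $\rho:X\rightsquigarrow Y$ is a family of independent random vertices $\rho(x)\in V(Y)$, indexed by $V(X)$, such that
$$\max_{x\sim x'}\Pr[\rho(x)\not\sim\rho(x')]=o(1).$$
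Every homomorphism is an example. If $X$ has bounded size, then some outcome of $\rho$ is a homomorphism.

Let $P$ be a graph, and let random vertices $\rho(z,\pi)$ be indexed by $V(B\times P)$ or by $V(H\times P)$. Their *average* is a family of independent random vertices $\bar\rho(a,\pi)$, indexed by $V(T\times P)$. The vertex $\bar\rho(a,\pi)$ is distributed as $\rho(z,\pi)$, where $z$ is uniform among the vertices lying over $a$. If $\rho$ takes values in one summand of $Y$, then so does $\bar\rho$.

**Lemma 5.1.** *In each of the following cases $\bar\rho$ is an approximate homomorphism $T\times P\rightsquigarrow Y$. The hypotheses are uniform in $\pi$ and in the arc $(\pi,\pi')$ of $P$.*

*(a) The vertices $\rho(b,\pi)\in V(Y)$ are independent. The expected number of arcs $(b,b')$ with $\rho(b,\pi)\not\sim\rho(b',\pi')$ is $o(nD)$. The expected number of $b$ with $\rho(b,\pi)=b$ is $o(n)$.*

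*(b) We have $\rho:H\times P\rightsquigarrow Y$, and $\Pr[\rho(v,\pi)=u(v)]=o(1)$ for uniformly random $v$.*

*Proof.* (a) Apply (B3) to each outcome of $\rho(\cdot,\pi)$ and $\rho(\cdot,\pi')$, and take expectations. The expected value of $q$ is $o(n^2)$. The pairs containing a fixed point contribute a further $o(n^2)$. So the expected number of pairs in $V_a\times V_{a'}$ with non-adjacent images is $o(n^2)$, as required.

(b) For an arc $(b,b')$, apply Lemma 3.2(a) to each outcome and take expectations. The weight $w$ is supported on edges and has mean at most $1+o(1)$. Hence $\Pr[\rho(v,\pi)\not\sim\rho(v',\pi')]=o(1)$ for uniform $v\in F_b^{\,r}$ and $v'\in F_{b'}^{\,r}$. So averaging over the sets $F_b^{\,r}$ gives a family that satisfies (a). □

The hypothesis on fixed points is vacuous when all values lie outside $B$. The lemma also holds for $H^*$, $B^*$ and $T^*$, so we can average over the two factors of a product in turn.

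### 5.2 Homomorphisms to the base

In the next two lemmas $P$ is either $H$ or $H^*$.

**Lemma 5.2.** *Let $n$ be large and let $h:H\times P\to B$ be a homomorphism. Then either $h(v,\pi)=u(v)$ identically, or $P=H$ and $h(v,\pi)=u(\pi)$ identically.*

*Proof.* Suppose neither holds. The graph $\Theta=(B\times T^*)^r\times P$ is connected. A vertex $\theta$ of $\Theta$ consists of $r$ letters $x_j$, $r$ tags $s_j$, and a vertex $\pi$ of $P$.

If $b$ is not a letter of $\theta$, let $[b,\theta]$ be the vertex $(v,\pi)$ of $H\times P$ with $v_j=(b,x_j,s_j)$. Every vertex of $H\times P$ has exactly one such form. By (i), if $b\sim b'$ and $\theta\sim\theta'$, then $[b,\theta]\sim[b',\theta']$ whenever both are defined.

Let $Z_\theta$ be the set of $b$ for which $[b,\theta]$ is defined and $h[b,\theta]\ne b$. Some $Z_\theta$ is non-empty. Let $b\in Z_\theta$ and $\theta'\sim\theta$. A neighbour of $b$ outside $Z_{\theta'}$ is either a letter of $\theta'$ or a common neighbour of $b$ and $h[b,\theta]$. There are at most $r+1$ of these.

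By Lemma 2.3, every $Z_\theta$ misses only $o(n)$ vertices. At least $M^r$ vertices $\theta$ have a given last coordinate $\pi$, and $|H|=|B|M^r$. So, for each $\pi$, we have $h(v,\pi)\ne u(v)$ for a $1-o(1)$ fraction of the vertices $v$. If $P=H$, the same holds with the two factors exchanged.

Apply Lemma 5.1(b) to the first factor and then to the second. The fixed point hypothesis for the second application has just been verified if $P=H$, and it is vacuous if $P=H^*$. We obtain a homomorphism from $T\times T$ or $T\times T^*$ to $B$. Both graphs contain an odd cycle of length at most $g$, contrary to the girth of $B$. □

### 5.3 Homomorphisms that preserve the fibres

**Lemma 5.3.** *Let $n$ be large and let $f:H\times P\to L_i$ be a homomorphism with $f(v,\pi)\in F_{u(v)}$ for all $v,\pi$. Then $f(v,\pi)=v_i$ identically.*

*Proof.* Call $(v,\pi)$ *moved* if $f(v,\pi)\ne v_i$, and suppose that some vertex is moved.

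*Step 1: many vertices are moved.* Let $\Theta=(B\times T^*)^{r-1}\times P$. A vertex $\theta$ now specifies $\pi$ and the letters and tags in all coordinates except the $i$-th. If $y\in F_b$ and $b$ is not a letter of $\theta$, let $[y,\theta]$ be the corresponding vertex of $H\times P$ with $v_i=y$. Let $Z_\theta$ be the set of $b$ for which at least $M/5$ vertices $[y,\theta]$ with $y\in F_b$ are defined and moved.

Suppose that $[y,\theta]$ is moved, with $y\in F_b$ and image $\tilde y$. Let $\theta'\sim\theta$. Take a neighbour $b'$ of $b$ that is neither a letter of $\theta'$ nor adjacent to the letter of $\tilde y$. This excludes at most $r$ neighbours.

By (L2), at least $M/5$ vertices $y'\in F_{b'}$ are adjacent to $y$ but not to $\tilde y$. For each of them $[y',\theta']\sim[y,\theta]$, so $f[y',\theta']\sim\tilde y$, and $[y',\theta']$ is moved. Thus $b'\in Z_{\theta'}$.

By Lemma 2.3, every $Z_\theta$ misses only $o(n)$ vertices. Fix $\pi$. By Markov's inequality, all but $o(n)$ vertices $b$ lie in $Z_\theta$ for at least half of the $\theta$ with last coordinate $\pi$. For such a $b$, at least $M^r/10$ vertices $(v,\pi)$ with $v\in F_b^{\,r}$ are moved. Call these pairs $(b,\pi)$ *good*.

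*Step 2: the images follow rule (i).* For a good pair put $\sigma(b,\pi)=f(v,\pi)$, where $(v,\pi)$ is a uniformly random moved vertex over $b$. Make these choices independently. For the other pairs take any $\sigma(b,\pi)\in F_b$.

Let $\pi\sim\pi'$ and $b\sim b'$. If $(b,\pi)$ and $(b',\pi')$ are good, then Lemma 3.2(b) gives
$$\Pr[\sigma(b,\pi)\not\sim\sigma(b',\pi')]\le100\cdot o(1).$$
The remaining arcs number $o(nD)$. So the expected number of arcs sent to non-edges of $L_i$ is $o(nD)$. By (L4), the expected number sent to unforced pairs is also $o(nD)$.

At most $2|B|$ arcs are sent to pairs satisfying (ii), because a vertex $b$ and a letter $x\ne b$ have at most one common neighbour. Write $\sigma(b,\pi)=(b,x(b,\pi),s(b,\pi))$. Then, in expectation, all but $o(nD)$ arcs $(b,b')$ satisfy
$$x(b,\pi)\sim x(b',\pi')\qquad\text{and}\qquad s(b,\pi)\sim s(b',\pi').$$

*Step 3: the contradiction.* We always have $x(b,\pi)\ne b$. So Lemma 5.1(a), applied to the letters and to the tags, gives
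$$T\times P\rightsquigarrow B\qquad\text{and}\qquad T\times P\rightsquigarrow T^*.$$

If $P=H$, average the second of these over $P$, using Lemma 5.1(b). We get $T\times T\to T^*$, and hence $T\to T^*$. This contradicts Lemma 2.1.

If $P=H^*$, average the first over $P$. Its values lie outside $B^*$, so Lemma 5.1(b) applies. We get $T\times T^*\to B$, which contradicts the girth of $B$. □

*Proof of Theorem 1.2(1) and (2).* Let $n$ be large, let $P\in\{H,H^*\}$, and let $f:H\times P\to H$ be a homomorphism. By Lemma 5.2 we may assume that $u(f(v,\pi))=u(v)$, after exchanging the factors if necessary when $P=H$. Lemma 5.3 then applies to every coordinate of $f$, so $f$ is a projection.

A connected graph with at least three vertices is projective as soon as all idempotent homomorphisms $H^2\to H$ are projections [4]. Hence $H$ is projective.

If $e$ is an endomorphism of $H$, then $(v,\pi)\mapsto e(v)$ is a projection, so $e$ is the identity. Both coordinates of an endomorphism of $H_1\times H_2$ are projections, so it too is the identity. Thus all three graphs are cores. The factors are incomparable, since otherwise the product would be homomorphically equivalent to one of them. This proves (1).

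If $H_1\times H_2\to A$, two applications of Lemma 5.1(b) give $T_1\times T_2\to A$, contrary to Lemma 2.1. So none of the three graphs $X$ maps to $G_1$. Each of them maps to some $T_k<K$, so $X\to G_2$ and $K\not\to X$. Since $K$ is connected and $K\not\to G_1$, we have $G_2\not\to G_1+X$. This proves (2). □

## 6 Concluding remarks

**1.** For a fixed projective core $H$ and a fixed arity $k$, the parameter graph $W$ in any counterexample has chromatic number at most $|H|^{|H|^k}$. Otherwise two adjacent vertices of $W$ induce the same map $H^k\to H$, which is then a projection. No neighbourhood in a core contains another, so this projection propagates along the edges of $W$.

**2.** Our graphs are random and very large. We do not know a small projective core that is not strongly projective.

**3.** We do not know whether the base $(\log m)^c$ in Theorem 1.3 can be replaced by an absolute constant. The theorem also leaves open what the optimal base is for a general product of projective cores.

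**4.** Theorem 1.2 adds one more feature that all intervals with a non-bipartite top have in common. It does not answer the question, raised in [1, Section 4.5], of which intervals are isomorphic.

## References

[1] Y. Long, *Phylogenetic trees and homomorphisms*, postdoctoral report, Shanghai Jiao Tong University, 2017.

[2] J. Fiala, J. Hubička, Y. Long, J. Nešetřil, Fractal property of the graph homomorphism order, *European J. Combin.* 66 (2017).

[3] P. Hell, J. Nešetřil, *Graphs and Homomorphisms*, Oxford University Press, 2004.

[4] B. Larose, C. Tardif, Strongly rigid graphs and projectivity, *Mult.-Valued Log.* 7 (2001), 339–361.

[5] B. Larose, Strongly projective graphs, *Canad. J. Math.* 54 (2002).

[6] B. Larose, Families of strongly projective graphs, *Discuss. Math. Graph Theory* 22 (2002), 271–292.

[7] T. Łuczak, J. Nešetřil, A note on projective graphs, *J. Graph Theory* 47 (2004).

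[8] K. Okrasa, P. Rzążewski, Fine-grained complexity of the graph homomorphism problem for bounded-treewidth graphs, *SIAM J. Comput.* 50 (2021); arXiv:1906.08371.

[9] J. Nešetřil, V. Rödl, Chromatically optimal rigid graphs, *J. Combin. Theory Ser. B* 46 (1989).

[10] D. Greenwell, L. Lovász, Applications of product colouring, *Acta Math. Acad. Sci. Hungar.* 25 (1974).

[11] P. Erdős, Graph theory and probability, *Canad. J. Math.* 11 (1959).

[12] P. M. Weichsel, The Kronecker product of graphs, *Proc. Amer. Math. Soc.* 13 (1962).
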